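\documentclass[11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,framed,cite}
\usepackage{hyperref}

\newcommand{\E}{{\mathrm e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Mpl}{M_\mathrm{Pl}}
\newcommand{\Sreq}{S_\mathrm{req}}
\newcommand{\GeV}{\,\mathrm{GeV}}

\title{\bf A Flux Step that Suppresses Axion Isocurvature\\ and Preserves Axion Quality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monodromy mass with a dynamical integer coefficient can remove QCD axion isocurvature during inflation and then switch off through brane nucleation. This mechanism has been thought to leave axion quality untouched. We show that it does not: virtual bubbles of the inflationary vacuum are instantons in our own, and for comparable three-form couplings they destroy the solution to the Strong CP problem. We give a version of the mechanism in which quality can be proved. Let the Chern-Simons coefficient drop by $\ell$ across one wall, releasing energy density $\Delta V$ and removing a mass $m$. The induced potential is then suppressed with exponent $\ell\sqrt{2\Delta V}/(m f_a)$. We establish this as a bound to all orders in the regulated effective theory, and show semiclassically that the resulting limit on $m$ is sharp within a factor of about two. A jump in the three-form coupling makes the final vacuum unique. The improved mechanism needs no coupling to the inflaton. We compute its residual isocurvature and give an example with $H_I=4\times10^{13}\GeV$ in which the flux sector shifts $\bar\theta$ by less than $2\times10^{-12}$.
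\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Isocurvature and quality}

A QCD axion $\theta$ that is light during inflation, and later makes up the dark matter, has isocurvature power
\begin{equation}\label{eq:standard}
{\cal P}_{\cal II}^{(0)}=\left(\frac{H_I}{\pi f_a\theta_i}\right)^2 .
\end{equation}
Here $H_I$ is the inflationary Hubble scale, $f_a$ the decay constant and $\theta_i$ the misalignment angle. Planck allows ${\cal P}_{\cal II}<8.3\times10^{-11}$~\cite{Planck}. For $f_a\theta_i=10^{12}\GeV$ this means $H_I\lesssim3\times10^7\GeV$, six orders of magnitude below the limit $4.5\times10^{13}\GeV$ from tensor modes~\cite{BK}.

Any cure has to respect a second constraint. An additional potential $V(\theta)$ displaces the strong CP phase by $|V'|/\chi_\mathrm{QCD}$, where $\chi_\mathrm{QCD}=(75.5\,\mathrm{MeV})^4$~\cite{Grilli}. The neutron electric dipole moment limits this displacement to about $10^{-10}$~\cite{nEDM}. A term $2\Lambda^4\E^{-S}\cos\ell(\theta-\theta_0)$ with generic $\theta_0$ is therefore acceptable only if $S$ exceeds
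\begin{equation}\label{eq:Sreq}
\Sreq=\ln\frac{2\ell\Lambda^4}{10^{-10}\chi_\mathrm{QCD}}\approx154+4\ln\frac{\Lambda}{10^{13}\GeV}+\ln\ell .
\end{equation}

\subsection{Meeting both constraints}

Most proposals for relaxing the isocurvature bound fall into three groups (see~\cite{Verner} for a recent survey).
\begin{enumerate}
\item {\bf A larger decay constant during inflation.} This reduces~\eqref{eq:standard} by a power of the enhancement~\cite{Linde,GrahamRacco,ChoiGherghetta,LyuSinha}.
\item {\bf A temporary mass after inflation.} This damps fluctuations that already exist. The velocity left over when the mass disappears strongly limits the gain~\cite{ChengXiao}.
\item {\bf A large mass during inflation.} This suppresses fluctuations exponentially. Recent models use inflaton-driven confinement~\cite{Freese}, or a four-dimensional Peccei-Quinn (PQ) field with a discrete symmetry and a nearly Planckian inflationary value~\cite{KSY}.
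\end{enumerate}

Our starting point is a proposal of the third kind by Chakraborty, Cheng, Reece and Wang (CCRW)~\cite{CCRW}, which applies to extra-dimensional axions. Their axion has a monodromy mass proportional to an integer flux $n$, which falls from $1$ to $0$ by brane nucleation. Since the tree-level mass then vanishes identically, they conclude that quality is unaffected and that the transition can be postponed until shortly before the QCD epoch. Their cosmological analysis freezes a second integer, the monodromy branch $j$, and triggers the transition with an inflaton-dependent brane tension.

However, a brane that can take the universe from $n=1$ to $n=0$ can also enclose a virtual region of $n=1$ today, and the axion is massive in that region. We find that this effect decides whether the mechanism works. It is the membrane counterpart of the axion potential from monopole loops found by Fan, Fraser, Reece and Stout~\cite{FFRS}, from whom we take the idea of resumming a dyonic tower. That an extra three-form can spoil the PQ mechanism was pointed out by Dvali~\cite{Dvali}. We know of no earlier calculation for a three-form whose coupling to the axion has been discharged.

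We improve on the result of CCRW in three ways. First, we prove a bound on the late-time axion potential, and show that the condition it imposes is nearly necessary. Second, we modify the flux step so that this condition holds for any desired inflationary mass, with a single final vacuum. Third, we give a quantitative realization with constant couplings and compute the isocurvature that it leaves behind. We do not exceed the range of $H_I$ claimed by CCRW, which already ends at the tensor limit. The gain is to reach that limit with the Strong CP solution demonstrably intact and without an inflaton trigger.

In \S\ref{sec:mechanism} we define the theory, and in \S\ref{sec:quality} we derive the quality bound and its converse. We turn to the cosmological consequences in \S\ref{sec:history}, work through the constant-coupling case in \S\ref{sec:case}, and give the allowed parameters in \S\ref{sec:constraints}. A Type IIA interpretation appears in \S\ref{sec:UV} and open questions in \S\ref{sec:outlook}.

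\section{The Mechanism: A Step in Level and in Coupling}
\label{sec:mechanism}

\subsection{Review: flux vacua and their walls}

Write $\vartheta=\theta-\theta_0$. We couple the axion to a compact three-form $A_3$, with field strength $F_4$, through
\begin{equation}\label{eq:bulk}
\int\left(-\frac{f_a^2}{2}|\rmd\theta|^2-\frac{1}{2e_n^2}|F_4|^2+\frac{\ell n}{2\pi}\vartheta F_4\right).
\end{equation}
Here $\ell$ is a fixed positive integer, and $n$ is a flux that changes by one across a wall called the $B$-brane. Dualizing $F_4$ to its integer electric flux $j$ gives the energy density~\cite{KaloperSorbo,CCRW}
\begin{equation}\label{eq:U}
U(n,j;\vartheta)=V_n+\frac{e_n^2}{2}\left(j-\frac{\ell n\vartheta}{2\pi}\right)^2 .
\end{equation}
We take $V_0=0$, $V_1=\Delta V$ and $V_n\geq n^2\Delta V$. We also take $e_n=e$ for $n\neq0$, leaving $e_0$ free. In the $n=1$ vacuum the axion mass is
\begin{equation}\label{eq:mass}
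m=\frac{\ell e}{2\pi f_a}.
\end{equation}

Gauge invariance requires a two-form $b_2$ on the $B$-brane, with coupling $\frac{\ell}{2\pi}\int\vartheta(\rmd b_2-A_3)$~\cite{CCRW}. We give it the kinetic term $-|\rmd b_2-A_3|^2/2g^2$. Its electric flux is the jump of $j$ across the brane, so the same dualization gives a tower of walls. For jumps $(\Delta n,\Delta j)=(q,p)$ we use the tension
\begin{equation}\label{eq:T}
T(q,p;\vartheta)=\begin{cases}|q|\sigma+\dfrac{g^2}{2|q|}\left(p-\dfrac{\ell q\vartheta}{2\pi}\right)^2,&q\neq0,\\[6pt] |p|\sigma_A,&q=0.\end{cases}
\end{equation}
The walls with $q=0$ are the $A$-branes. The tower cannot be dropped, because the gauge transformation $\theta\mapsto\theta+2\pi$ sends $p\mapsto p+\ell q$.

We assume that the undifferentiated axion enters the flux sector only through these Chern-Simons terms, as is appropriate for a mode of a higher-dimensional gauge field. Other ultraviolet instantons belong to the ordinary quality problem and are not our subject.

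\subsection{The improved step}

The cosmological theory of CCRW has $\ell=1$, $e_0=e$ and $g=0$, with $j$ held at zero. Define
\begin{equation}\label{eq:S0}
S_0=\frac{2\pi\sqrt{2\Delta V}}{e}=\frac{\ell\sqrt{2\Delta V}}{mf_a},\qquad S_w=\frac{2\pi\sqrt{2\sigma}}{g}.
\end{equation}
Our version of the step is specified by
\begin{equation}\label{eq:conditions}
m>\tfrac32H_I,\qquad \min(S_0,S_w)>\Sreq,\qquad e_0^2>2\Delta V .
\end{equation}
The first condition suppresses inflationary fluctuations, as in~\cite{CCRW}. The second will protect quality and the third will select the final vacuum.

At $g=0$, the action restricted to $j=0$ depends on $\ell$ and $e$ only through $m$, and does not involve $e_0$. We can therefore satisfy~\eqref{eq:conditions} by raising $e_0$ and $\ell$ at fixed $\ell e$. This leaves the bounce action and the axion spectra calculated by CCRW unchanged.

The whole coefficient $\ell$ must disappear across a single wall. Starting from a large $n$ and descending in unit steps would not help, since bubbles of $n=1$ would still exist. A suitable integer multiplier already occurs in the dimensional reduction sketched in~\cite{CCRW}, although it plays no role there.

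\section{Axion Quality: Virtual Bubbles of the Inflationary Vacuum}
\label{sec:quality}

A simple estimate shows what to expect. Take a Euclidean region $\Omega$ with $n=1$, surrounded by our vacuum, and put one flux quantum $\int_\Omega F_4=2\pi$ in it. By~\eqref{eq:bulk} it contributes with phase $\E^{i\ell\vartheta}$, so it is an instanton. Leaving out the wall, its action is
\begin{equation}\label{eq:estimate}
\Delta V|\Omega|+\frac{(2\pi)^2}{2e^2|\Omega|}\;\geq\;S_0 .
\end{equation}
We first show that this exponent survives the sum over all wall shapes, nestings and charges, and over axion fluctuations. We then find the leading instanton. Gravity is neglected in this section.

\subsection{A bound to all orders}
\label{sec:bound}

We regulate the theory on a periodic hypercubic lattice with spacing $\delta$ and $N$ sites. Each site $x$ carries a label $\lambda_x=(n_x,j_x)$ and an axion value $\vartheta+\varphi_x$, with $\sum_x\varphi_x=0$. On a link we use the mean of the two axion values. The potential generated by the flux sector is defined by
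\begin{equation}\label{eq:Z}
\E^{-N\delta^4V_\mathrm{flux}(\vartheta)}=\int\rmd\mu(\varphi)\,Z_\varphi(\vartheta),\qquad
Z_\varphi=\sum_{\{\lambda\}}\exp\Big(-\delta^4\sum_\mathrm{sites}U-\delta^3\sum_\mathrm{links}T\Big),
\end{equation}
where $\rmd\mu$ is the Gaussian measure from the axion kinetic term.

Choose any $s$ with $0<s<\min(S_0,S_w)$. The real parts of $U$ and $T$ at the complex angle $\vartheta\pm is/\ell$ are
\begin{equation}\label{eq:Us}
U_s=U-n^2\Delta V\frac{s^2}{S_0^2},\qquad T_s=T-|q|\sigma\frac{s^2}{S_w^2}.
\end{equation}
Every nonzero label has $U_s\geq\epsilon_s$ and every wall has $T_s\geq\sigma_s$, where
\begin{equation}
\epsilon_s=\min\left\{\Delta V\Big(1-\frac{s^2}{S_0^2}\Big),\frac{e_0^2}{2}\right\},\qquad
\sigma_s=\min\left\{\sigma\Big(1-\frac{s^2}{S_w^2}\Big),\sigma_A\right\}.
\end{equation}
For $n\neq0$ we can sum over $j$ using $\sum_j\E^{-c(j-x)^2/2}\leq1+\sqrt{2\pi/c}$. Bounding the remaining sums by geometric series gives, at any real angle,
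\begin{equation}\label{eq:Ns}
\sum_{\lambda\neq0}\E^{-\delta^4U_s(\lambda)}\leq{\cal N}_s\equiv\left(2+\frac{\sqrt{2\pi}}{\delta^2e}\right)\frac{2}{\E^{\delta^4\epsilon_s}-1}.
\end{equation}

\begin{framed}
\noindent{\bf Quality bound.} Suppose that
\begin{equation}\label{eq:dilute}
\E^{-\delta^4\epsilon_s}+(1+{\cal N}_s)\,\E^{-\delta^3\sigma_s}\leq1 .
\end{equation}
Then, for every $\vartheta$ and every lattice volume,
\begin{equation}\label{eq:bound}
|V_\mathrm{flux}'(\vartheta)|\leq\frac{\ell\,{\cal N}_s}{2\delta^4\sinh^2(s/2)}\simeq\frac{2\ell\,{\cal N}_s}{\delta^4}\,\E^{-s}.
\end{equation}
\end{framed}

Condition~\eqref{eq:dilute} says that walls do not proliferate at the cutoff. It only requires $\delta^4\epsilon_s$ and $\delta^3\sigma_s$ to be logarithmically large, and values of a few will suffice in \S\ref{sec:constraints}. The proof is an argument of Peierls type~\cite{Peierls} combined with a contour shift. We hold $\varphi$ fixed until the end.

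\paragraph{Reduction to one cluster.} Call a connected component of $\{x:\lambda_x\neq0\}$ a cluster. For a connected set $c$, let $w_c(\vartheta)$ be the total weight of the configurations whose only cluster is $c$. The action is additive over clusters. Hence $Z_\varphi$ is the sum of $\prod_cw_c$ over families of sets that neither overlap nor touch. Let $Z^{(c)}_\varphi$ be the sum over those families to which $c$ can be added. All weights are positive at real $\vartheta$, so $Z^{(c)}_\varphi\leq Z_\varphi$, and
\begin{equation}\label{eq:step1}
|\partial_\vartheta\ln Z_\varphi|=\Big|\sum_cw_c'\,\frac{Z^{(c)}_\varphi}{Z_\varphi}\Big|\leq\sum_c|w_c'| .
\end{equation}

\paragraph{Shifting the contour.} The relabeling $j_x\mapsto j_x+n_x$ preserves each cluster and undoes the shift $\vartheta\mapsto\vartheta+2\pi/\ell$ in both~\eqref{eq:U} and~\eqref{eq:T}. Thus $w_c=\sum_k\hat w_c(k)\E^{ik\ell\vartheta}$. The sum defining $w_c$ converges absolutely and locally uniformly for $|\mathrm{Im}\,\vartheta|\leq s/\ell$, so $w_c$ is analytic in that strip. On its edges $|w_c|\leq w_c^{(s)}$, the weight computed with $U_s$ and $T_s$.

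Moving the contour of the Fourier integral to the appropriate edge gives $|\hat w_c(k)|\leq\E^{-|k|s}\,\overline{w}_c^{(s)}$, where the bar denotes the average over real $\vartheta$. Therefore
\begin{equation}\label{eq:step2}
|w_c'|\leq2\ell\sum_{k\geq1}k\,\E^{-ks}\;\overline{w}_c^{(s)}=\frac{\ell\,\overline{w}_c^{(s)}}{2\sinh^2(s/2)} .
\end{equation}

\paragraph{Summing over shapes.} We build each labeled cluster containing a given site $x$ one site at a time. First give $x$ a nonzero label, with weight $\E^{-\delta^4U_s}$. Then choose, by a fixed rule, an unvisited neighbor of a visited site whose label $\lambda$ is nonzero. Give this neighbor any label $\lambda'$, possibly zero, with weight
\begin{equation}
\exp\left[-\delta^4U_s(\lambda')-\delta^3T_s(\lambda'-\lambda)\right].
\end{equation}
Repeat until no such neighbor remains. Each labeled cluster arises from exactly one sequence of choices. Its weight is at most the product of the weights along that sequence, because the omitted links have $T_s\geq0$.

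The first choice has total weight at most ${\cal N}_s$. At each later step, $\lambda'=\lambda$ has weight at most $\E^{-\delta^4\epsilon_s}$, and the other labels together have weight at most $(1+{\cal N}_s)\E^{-\delta^3\sigma_s}$. By~\eqref{eq:dilute} these add up to at most one. Summing from the last step backward gives $\sum_{c\ni x}w_c^{(s)}\leq{\cal N}_s$, and so
\begin{equation}\label{eq:step3}
\sum_c\overline{w}_c^{(s)}\leq N{\cal N}_s .
\end{equation}

Equations~\eqref{eq:step1}, \eqref{eq:step2} and~\eqref{eq:step3} bound $|\partial_\vartheta\ln Z_\varphi|$ uniformly in $\varphi$. By~\eqref{eq:Z}, $-N\delta^4V'_\mathrm{flux}$ is the average of $\partial_\vartheta\ln Z_\varphi$ with the positive weight $Z_\varphi\,\rmd\mu$. This proves~\eqref{eq:bound}.

\medskip

The limiting exponent $\min(S_0,S_w)$ involves neither $\delta$ nor $e_0$. In particular, taking $e_0$ large costs nothing in quality. At $g=0$ and fixed $m$, the exponent grows linearly with $\ell$.

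\subsection{The leading instanton and a converse}
\label{sec:instanton}

To show that a large $S_0$ is also needed, we use the semiclassical thin-brane approximation that CCRW use for the tunneling rate. Consider one region $\Omega$ with labels $(1,j)$, and set $x_j=2\pi j/\ell-\vartheta$. The action is quadratic in $x_j$ and $\varphi$. Integrating out $\varphi$ leaves $\sigma|\partial\Omega|+\Delta V|\Omega|+\frac12C_\Omega x_j^2$, where
\begin{equation}\label{eq:C}
C_\Omega=\min_{h(\infty)=0}\left[f_a^2\int(\partial h)^2+m^2f_a^2\int_\Omega(1-h)^2+\Big(\frac{\ell g}{2\pi}\Big)^2\int_{\partial\Omega}(1-h)^2\right].
\end{equation}
Poisson resummation gives
\begin{equation}
\sum_j\E^{-C_\Omega x_j^2/2}=\frac{\ell}{\sqrt{2\pi C_\Omega}}\sum_k\E^{-k^2\ell^2/2C_\Omega}\,\E^{ik\ell\vartheta}.
\end{equation}
All coefficients are positive, so different shapes cannot cancel. A dilute gas of these bubbles generates
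\begin{equation}\label{eq:Sb}
V_\mathrm{flux}\simeq-2\Lambda^4\E^{-S_b}\cos\ell\vartheta,\qquad
S_b=\inf_\Omega\left[\sigma|\partial\Omega|+\Delta V|\Omega|+\frac{\ell^2}{2C_\Omega}\right].
\end{equation}
We estimate the prefactor dimensionally as $\Lambda^4\sim\Delta V$. It enters~\eqref{eq:Sreq} only through a logarithm.

It is useful to express $S_b$ through the radius and action of the bounce that drives the real transition~\cite{Coleman},
\begin{equation}\label{eq:bounce}
\rho_0=\frac{3\sigma}{\Delta V},\qquad B=\frac{27\pi^2\sigma^4}{2\Delta V^3}=\frac{\pi^2}{6}\Delta V\rho_0^4 .
\end{equation}
Take a ball of radius $u\rho_0$, and for the moment replace $C_\Omega$ by $m^2f_a^2|\Omega|$. The bracket in~\eqref{eq:Sb} becomes
\begin{equation}\label{eq:Su}
S(u)=B(4u^3+3u^4)+\frac{S_0^2}{12Bu^4}.
\end{equation}
This is convex, and its minimum $S_*$ is given parametrically by
\begin{equation}\label{eq:param}
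S_0=6B\,u^{7/2}(1+u)^{1/2},\qquad S_*=B\,u^3(7+6u).
\end{equation}
The true action obeys
\begin{equation}\label{eq:twosided}
S_b\geq S_*\quad(g=0),\qquad\qquad S_b\leq S(u)+\frac{\ell^2}{6\pi^2f_a^2\rho_0^2u^2}\quad(\text{any }g,\,u).
\end{equation}
The first inequality follows by trying $h=0$ in~\eqref{eq:C} and applying the isoperimetric inequality. The second is derived in Appendix~\ref{app:ball}. Its last term bounds the energy of the axion field around the instanton.

As an example, let the two three-forms have equal couplings, so that $\Delta V=e^2/2$ and $S_0=2\pi$. For $B=40$ we find $u=0.34$ and $S_*=14$. With $\ell=1$, $f_a=10^{12}\GeV$ and $\Delta V^{1/4}=10^{13}\GeV$, the last term in~\eqref{eq:twosided} adds about $3$. The flux sector then overwhelms the QCD potential by more than forty orders of magnitude, although the tree-level mass is zero.

For the general case, Eq.~\eqref{eq:param} gives
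\begin{equation}
\frac{S_*^2}{S_0^2}=1+\frac{49+48u}{36u(1+u)},\qquad
\frac{S_*}{S_0}\left(\frac{S_*}{B}\right)^{1/6}=\frac{(7+6u)^{7/6}}{6\sqrt{1+u}} .
\end{equation}
The first expression decreases with $u$ and the second increases. The point $S_*=B$ lies at $u=0.467$, where $S_*/S_0=1.97$. Using the first expression above this point and the second below it, we find that $S_*\geq\Sreq$ requires
\begin{equation}\label{eq:necessary}
S_0\;\geq\;\frac{\Sreq}{2}\,\min\left\{1,\left(\frac{\Sreq}{B}\right)^{1/6}\right\}.
\end{equation}

It remains to check that the axion field energy cannot rescue a smaller $S_0$. Since $S(u)$ increases with $S_0$, we may evaluate~\eqref{eq:twosided} at the radius of the marginal case $S_*=\Sreq$. For the values of $B$ that allow the transition to complete, this radius is of order $\Delta V^{-1/4}$. The extra term is then much smaller than $\Sreq$ provided $\ell\,\Delta V^{1/4}\ll100f_a$. At $\ell=1$ this just says that the flux scale lies below the cutoff $\Lambda_\mathrm{QG}\lesssim80f_a$ adopted in~\cite{CCRW}.

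Thus $S_0\gtrsim\Sreq$ is sufficient when $S_w\geq S_0$, while $S_0\gtrsim\Sreq/2$ is necessary in this regime. Together they fix the largest permissible $m$ within a factor of about two.

\section{Cosmological History}
\label{sec:history}

\subsection{When the transition can occur}

Suppose that the couplings today are those of the early universe, and let $H_c$ be the Hubble rate when the transition completes. Completion needs a nucleation rate $\Gamma\sim\Lambda^4\E^{-B}\gtrsim H_c^4$. Comparing with~\eqref{eq:Sreq}, we have $B\lesssim\Sreq$ whenever $H_c$ exceeds $(10^{-10}\chi_\mathrm{QCD})^{1/4}\approx0.2\,\mathrm{MeV}$. Even for a transition at a temperature of $1\GeV$, $B/\Sreq$ is only about $5$. We can therefore set the last factor in~\eqref{eq:necessary} to one.

The flux energy cannot exceed the total, so $\Delta V\leq3H_c^2\Mpl^2$. Inserting this and $m>\frac32H_I$ into~\eqref{eq:necessary} gives
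\begin{equation}\label{eq:early}
\frac{H_c}{H_I}\gtrsim\frac{\sqrt6}{8}\,\frac{\Sreq f_a}{\ell\Mpl}\approx\frac{2\times10^{-5}}{\ell}\,\frac{f_a}{10^{12}\GeV}.
\end{equation}
At $\ell=1$ the transition must therefore follow inflation closely, and cannot wait for the QCD epoch. Since $H_c\leq H_I$, it also requires $f_a\lesssim5\times10^{16}\GeV$. Raising $\ell$ relaxes both restrictions. If the couplings depend on the inflaton, the results of \S\ref{sec:quality} apply to their present values.

\subsection{Which vacuum is reached}

Good quality needs a small $e$, and this has a side effect when $e_0=e$. The vacua $(0,j)$ then have energies $\Delta V(2\pi j/S_0)^2$, so many of them lie below the inflationary vacuum. At $g=0$, Eq.~\eqref{eq:bounce} gives their bounce actions as
\begin{equation}
B_j=B\left[1-\Big(\frac{2\pi j}{S_0}\Big)^2\right]^{-3}.
\end{equation}
For $B=40$, the difference $B_{\pm1}-B$ is $0.8$ at $S_0=77$ and $0.1$ at $S_0=200$. Most bubbles then contain $j\neq0$, and it is inconsistent to freeze $j$. The transition leaves a network of $A$-branes. It also leaves any large early bubbles with positive vacuum energy inside, and such bubbles become black holes~\cite{GVZ}.

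The last condition in~\eqref{eq:conditions} removes this problem. If $e_0^2>2\Delta V$, every state other than $(0,0)$ has $U\geq\Delta V$ at every $\vartheta$. The only downward channel is $(1,0)\to(0,0)$, with action $B$. The required jump in the coupling is $e_0/e>S_0/2\pi\approx30$. The limit $e_0\to\infty$, in which the flux $j$ exists only in the $n\neq0$ phases, is also allowed.

\section{Case Study: Tunneling After Inflation with Constant Couplings}
\label{sec:case}

We now take every parameter of the flux sector to be constant. The rate $\Gamma$ is negligible compared with $H_I^4$, and the transition completes later because $H$ falls. CCRW list this history as a possibility and expect no isocurvature constraint in it. There is one, because a few bubbles nucleate during inflation and the axion is massless inside them. Buckley, Du, Fernandez and Weikert studied the same bubble population as a source of dark radiation isocurvature~\cite{Buckley}.

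\subsection{Completing the transition}

We let the transition occur while the oscillating inflaton dominates, with any plasma much colder than $\Delta V^{1/4}$. As in~\cite{CCRW}, we assume that our patch starts with $n=1$ and that colliding walls eventually decay to radiation.

A point remains in the old vacuum with probability $\E^{-N_b}$, where $N_b$ is the expected number of nucleations in its past light cone~\cite{GuthWeinberg}. With scale factor $a\propto\tau^2$ in conformal time,
\begin{equation}
N_b=\frac{4\pi}{3}\Gamma\int_0^\tau\rmd\tau'\,a^4(\tau')(\tau-\tau')^3=\frac{16\pi}{1485}\frac{\Gamma}{H^4}.
\end{equation}
We define $H_c$ by $N_b=1$, and write $\alpha=\Delta V/(3H_c^2\Mpl^2)$. For $\alpha\lesssim0.1$ the transition ends before the flux energy can dominate, and the radiation it releases is diluted before reheating. Equation~\eqref{eq:S0} now reads
\begin{equation}\label{eq:Hc}
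H_c=\frac{S_0\,mf_a}{\sqrt{6\alpha}\,\ell\Mpl}.
\end{equation}

During inflation the rate is slightly larger. A ball of boundary radius $\rho$ on the Euclidean de Sitter sphere has volume $\frac{\pi^2}{2}\rho^4(1+H_I^2\rho^2/3+\dots)$. This lowers the bounce action by $BH_I^2\rho_0^2$ at leading order. The inflationary nucleation efficiency is therefore
\begin{equation}\label{eq:gamma}
\gamma\equiv\frac{\Gamma_I}{H_I^4}\simeq\frac{1485}{16\pi}\left(\frac{H_c}{H_I}\right)^4\E^{BH_I^2\rho_0^2}.
\end{equation}

\subsection{Residual isocurvature}

A bubble nucleated at conformal time $-R$ during inflation approaches comoving radius $R$. The comoving number density of such bubbles is $\gamma\,\rmd R/R^4$. Outside them the massive axion relaxes to $\vartheta=0$. By de Sitter scaling, one bubble contributes
\begin{equation}
\big\langle|\vartheta_{\mathbf k}|^2\big\rangle=\frac{4\pi R^3}{3}\,\frac{H_I^2}{2f_a^2k^3}\,W(kR)
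\end{equation}
for some dimensionless function $W$.

We need only its limits, which follow from the theory of one-bubble open inflation~\cite{YST,GMST}. On the unit hyperbolic slices inside a bubble, a canonical massless field has the late-time spectrum $H_I^2c(p)/[2p(1+p^2)]$, with
\begin{equation}
\tanh(\pi p/2)\leq c(p)\leq\coth(\pi p/2).
\end{equation}
There is no additional supercurvature mode when the field is heavy outside a small bubble. Wavelengths much shorter than $R$ have $c\to1$, so $W\to1$ for $kR\gg1$. At long wavelengths $\vartheta_{\mathbf k}$ tends to the integral of $\vartheta$ over the bubble. This has finite variance, so $W=O(k^3R^3)$.

To first order in $\gamma$ the bubbles add independently. There is no bubble larger than the present horizon $R_0$ in our past, except with probability of order $\gamma$ per earlier e-fold. Integrating over radii gives
\begin{equation}\label{eq:residual}
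{\cal P}_{\cal II}(k)={\cal P}^{(0)}_{\cal II}\,\frac{4\pi\gamma}{3}\int_0^{R_0}\frac{\rmd R}{R}\,W(kR)
={\cal P}^{(0)}_{\cal II}\,\frac{4\pi\gamma}{3}\,L,\qquad L=\ln(kR_0)+O(1).
\end{equation}
We work to leading logarithmic accuracy and use $L=7$ at $k=0.05\,\mathrm{Mpc}^{-1}$. Bubbles formed after inflation are microscopic on these scales and add only negligible white noise.

Equation~\eqref{eq:residual} is an ensemble mean, dominated by rare large bubbles, so most skies have less power. It also assumes that the abundance responds linearly inside a bubble. This holds for $H_I\lesssim0.1f_a\theta_i$, where sixty e-folds of fluctuations give $\delta\theta\lesssim0.12\,\theta_i$.

\section{Allowed Values of $(H_I,f_a)$}
\label{sec:constraints}

Combining~\eqref{eq:Hc}, \eqref{eq:gamma} and~\eqref{eq:residual} relates the isocurvature directly to the quality exponent:
\begin{equation}\label{eq:tradeoff}
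{\cal P}_{\cal II}\simeq\frac{55L}{16\pi^2\alpha^2}\left(\frac{S_0\,m}{\ell H_I}\right)^4\frac{H_I^2f_a^2}{\theta_i^2\Mpl^4}\;\E^{BH_I^2\rho_0^2}.
\end{equation}
Within the linear regime, the Planck limit becomes
\begin{equation}
H_I\lesssim10^{13}\GeV\times\ell^2\theta_i\left(\frac{10^{12}\GeV}{f_a}\right)\left(\frac{\alpha}{0.1}\right)\left(\frac{200}{S_0}\right)^2\left(\frac{3H_I}{m}\right)^2\E^{-BH_I^2\rho_0^2/2}.
\end{equation}

Table~\ref{tab:points} gives two examples. Point I has ordinary misalignment dark matter. Point II sits just below the tensor limit and needs late entropy production, as in the dilution scenario of~\cite{CCRW}. We fix $\sigma$ using the usual estimate $\Gamma=(B/2\pi)^2\rho_0^{-4}\E^{-B}$. The scales of the flux sector are below $80f_a$ at both points.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
 & Point I & Point II\\
\hline
$H_I$ [GeV] & $10^{11}$ & $4\times10^{13}$\\
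$f_a$ [GeV] & $10^{12}$ & $5\times10^{14}$\\
$\ell$ & $1$ & $100$\\
$\Delta V^{1/4}$ [GeV] & $6.5\times10^{12}$ & $2.9\times10^{14}$\\
$\sigma^{1/3}$ [GeV] & $6.0\times10^{12}$ & $2.6\times10^{14}$\\
$e^{1/2}$ [GeV] & $1.4\times10^{12}$ & $6.1\times10^{13}$\\
$B$ & $46$ & $31$\\
$H_I\rho_0$ & $0.035$ & $0.29$\\
$H_c$ [GeV] & $3.2\times10^{7}$ & $6.4\times10^{10}$\\
$\gamma$ & $3\times10^{-13}$ & $2\times10^{-9}$\\
\hline
${\cal P}_{\cal II}$ without the step & $1\times10^{-3}$ & $6\times10^{-4}$\\
${\cal P}_{\cal II}$ with the step & $1\times10^{-14}$ & $4\times10^{-11}$\\
Bound on the shift of $\bar\theta$ & $4\times10^{-21}$ & $2\times10^{-12}$\\
\hline
\end{tabular}
\caption{Two examples with constant couplings. Both have $m=3H_I$, $S_0=200$, $\alpha=0.1$, $\theta_i=1$, $g=0$, $\sigma_A\geq\sigma$ and $e_0^2>2\Delta V$.}
\label{tab:points}
\end{table}

The last row comes from the all-orders bound, with the tabulated couplings taken as those at the cutoff. Choose $s=175$ and $\delta=1.8\,\Delta V^{-1/4}$. At both points $\delta^4\epsilon_s=2.46$, $\delta^3\sigma_s>4.0$ and ${\cal N}_s<3.7$. The left side of~\eqref{eq:dilute} is then below $0.2$, and~\eqref{eq:bound} gives $|V'_\mathrm{flux}|<7\times10^{-77}\,\ell\,\Delta V$.

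The price of constant couplings is a restricted tension. Completion bounds $\sigma$ from above and isocurvature bounds it from below. Requiring $\alpha\leq0.1$ leaves a window of about $5\%$ at Point I and about $0.5\%$ at Point II. The inflaton-triggered histories of CCRW avoid this window, and become safe for the Strong CP problem once~\eqref{eq:conditions} is imposed. For their reference values, $m\approx3.4H_I$ and a one percent drop in $H$, reaching $S_0=200$ takes $\ell\gtrsim f_a/(1.3\times10^{15}\GeV)$.

\section{Toward UV Completions: The Exponent in Type IIA}
\label{sec:UV}

The exponent $S_0$ has a simple meaning in the Type IIA setting suggested by CCRW. There $\theta$ is the period of $C_3$ on a three-cycle $\Sigma$, $n$ is the $H_3$ flux on a dual cycle $\Sigma'$, and $j$ is the $F_6$ flux (see~\cite{BIV} for the general potential). Take the product torus $\Sigma\times\Sigma'$ with fixed volumes $v$ and $v'$. In string frame, with $2\pi\sqrt{\alpha'}=1$, the flux energy is
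\begin{equation}
U=\frac{\pi v}{g_s^2v'}\,n^2+\frac{\pi}{vv'}\left(j-\frac{n\vartheta}{2\pi}\right)^2 .
\end{equation}
Comparing with~\eqref{eq:U} and~\eqref{eq:S0} gives $S_0=2\pi v/g_s$. This is exactly the action of a Euclidean D2-brane on $\Sigma$, the usual source of PQ violation for this axion.

The walls give the same number. The $B$-brane is an NS5-brane on $\Sigma$, with $\sigma=2\pi v/g_s^2$, and the $A$-brane is a D2-brane, with $\sigma_A=2\pi/g_s$. Their bound states have tension $[\sigma^2q^2+\sigma_A^2(p-q\vartheta/2\pi)^2]^{1/2}$. At $|\mathrm{Im}\,\vartheta|=s$ its real part is at least $|q|[\sigma^2-(\sigma_As/2\pi)^2]^{1/2}$. The proof in \S\ref{sec:bound} uses only periodicity, analyticity and a positive lower bound on this real part. It therefore applies for $s<2\pi\sigma/\sigma_A=2\pi v/g_s$.

We can thus view the virtual bubble as a D2 instanton dissolved in flux. In this geometry the step does not degrade the exponential quality of the axion. The torus is not a working cosmology, however. It has $e_0=e$, and its bounce action $B=216\pi^3vv'^3/g_s^2$ is far too large.

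\section{Outlook}
\label{sec:outlook}

Our results have different standing. The bound~\eqref{eq:bound} is exact in the regulated theory~\eqref{eq:Z}. Its converse~\eqref{eq:necessary} is semiclassical, and the cosmological numbers use thin branes and leading logarithms. Three questions remain open.

\paragraph{A complete compactification.} We have not constructed one with a light enough brane and $e_0\gg e$. A three-form living on a spacetime-filling brane that is removed in the transition would be a natural place to look.

\paragraph{Fermions on the wall.} Our effective theory is bosonic. Fermion zero modes could reduce the prefactor in~\eqref{eq:Sb}, lower $\Sreq$, and so relax~\eqref{eq:early}.

\paragraph{Correlated signals.} At fixed $\ell$, $m$ and $\alpha$, lowering $S_0$ increases the neutron electric dipole moment, while raising it increases the isocurvature~\eqref{eq:tradeoff}. The two measurements close in on the constant-coupling model from opposite sides. Since the isocurvature is confined to rare spheres, a search for localized features may be more sensitive than the power spectrum.

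\appendix

\section{The axion field around a spherical instanton}
\label{app:ball}

The wall term in~\eqref{eq:C} is nonnegative, so setting $g=0$ gives a lower bound on $C_\Omega$. For a ball of radius $\rho$, the minimizer has $1-h\propto I_1(mr)/r$ inside and $h=c/r^2$ outside, where $I_\nu$ is a modified Bessel function. Matching values and derivatives gives $c=\rho^2I_2(z)/I_0(z)$, with $z=m\rho$. On this solution the functional equals the flux at infinity,
\begin{equation}
C_\Omega=4\pi^2f_a^2\rho^2\,\frac{I_2(z)}{I_0(z)} .
\end{equation}
The recurrence $I_{\nu-1}=I_{\nu+1}+(2\nu/z)I_\nu$ implies $I_2\geq6I_3/z$, and also
\begin{equation}
\frac{I_0}{I_2}=\frac{8}{z^2}+1+\frac{2I_3}{zI_2}\leq\frac{8}{z^2}+\frac43 .
\end{equation}
With $|\Omega|=\pi^2\rho^4/2$ we obtain, for all $m\rho$,
\begin{equation}
\frac{\ell^2}{2C_\Omega}\leq\frac{\ell^2}{2m^2f_a^2|\Omega|}+\frac{\ell^2}{6\pi^2f_a^2\rho^2}.
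\end{equation}
Using this ball as a trial region in~\eqref{eq:Sb} gives the second inequality in~\eqref{eq:twosided}.

\end{document}
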